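\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[A short proof of the absence of remainders]{A short proof of the absence of remainders in the Wiener-Ikehara theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, based on the binomial theorem, of a result of Debruyne and Vindas: analytic continuation of the Mellin transform does not by itself improve the error term in the Wiener-Ikehara theorem. Our counterexamples are explicit and their transforms, with the pole removed, are entire. The same construction applies to the Ingham-Karamata theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Wiener-Ikehara theorem recovers the growth of a monotone function from the boundary behavior of its Mellin transform. One standard form of it is the following.

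\begin{theorem}\label{thWI}
Assume that $S$ is non-decreasing on $[1,\infty)$ and that the integral
\begin{equation}\label{eqMellin}
G(s):=\int_{1}^{\infty}S(x)x^{-s-1}\,\mathrm{d}x
\end{equation}
converges for $\Re e\: s>1$. If, for some constant $a$, the difference $G(s)-a/(s-1)$ extends continuously to $\Re e\: s\geq 1$, then
\begin{equation}\label{eqWI}
S(x)=ax+o(x).
\end{equation}
\end{theorem}

Its best known consequence is the prime number theorem. An account of its history, its variants and its uses can be found in \cite[Chap. III]{korevaar}.

In applications $G(s)-a/(s-1)$ often continues analytically to a half-plane $\Re e\: s>\alpha$ with $0<\alpha<1$. M\"uger \cite{muger} conjectured that this alone, without bounds on the continuation, would give a power saving in \eqref{eqWI}. Debruyne and Vindas \cite{DV} answered in the negative: no remainder $O(x\rho(x))$ with $\rho(x)\to0$ is valid for all such $S$. Their argument rests on the open mapping theorem for Fr\'echet spaces. Callewaert, Neyt and Vindas \cite{CNV} later found a gap in its approximation step and closed it by proving a density theorem. The work closest to this note is that of Broucke, Debruyne and Vindas \cite{BDV}, who constructed counterexamples with entire continuation from the function $\cos(tW(t))$. Their proof has three parts: a regularization of the rate with the Poisson kernel, which produces $W$; the asymptotic evaluation of an oscillatory integral; and a deformation of the Laplace integral onto a contour adapted to $W$.

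We present a construction that needs none of these steps. We place disjoint bumps around a sparse sequence of points, with alternating binomial coefficients as their heights. The size of the resulting function is read off from its definition, and the analytic continuation follows from the binomial theorem and the Weierstrass $M$-test. This is done in Section \ref{sectLemma}, and the theorem of Debruyne and Vindas is deduced in Section \ref{sectWI}. We retain the entire continuation and the two-sided oscillation obtained in \cite{BDV}, and we only require $\rho$ to tend to $0$ along some sequence.

The underlying device comes from the theory of overconvergence, which goes back to Porter \cite{porter}. Our model is the classical series $\sum_{n}(z(1-z))^{4^{n}}/p_{n}$, where $p_{n}$ is the largest coefficient of $(z(1-z))^{4^{n}}$; see \cite[Chap. VII]{titchmarsh}. We adapt it to Laplace transforms and let the spacing of the exponents shrink from one block to the next, as in the familiar examples of overconvergent Dirichlet series \cite{bernstein}. Sums of distant blocks with controlled transforms, built in a different way, were used by Borichev and Tomilov \cite{BT} to prove the sharpness of a quantified Tauberian theorem. No result from these works is used in our proofs.

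Section \ref{sectIK} treats the Ingham-Karamata theorem. The corresponding negative results of \cite{DV,BDV,CNV} all follow from the same lemma.

\section{A lemma}\label{sectLemma}

We write $\mathcal{L}\{f;s\}=\int_{0}^{\infty}f(t)e^{-st}\,\mathrm{d}t$ for the Laplace transform. The next lemma contains the whole construction. The idea is as follows. Moving a bump out to a point $t_{n}$ multiplies its transform by $e^{-st_{n}}$, which is exponentially large to the left of the imaginary axis. A finite difference with small step and of order proportional to $t_{n}$ cancels this growth, and it can be normalized so that the height of the bump does not change.

\begin{lemma}\label{lemMain}
Let $(t_{n})_{n\geq1}$ be real numbers with $t_{1}\geq3$ and $t_{n+1}>3t_{n}$. Then there is a real-valued $\tau\in C^{\infty}[0,\infty)$ such that
\begin{enumerate}
\item[(i)] $\tau(t_{n})=(-1/2)^{n}$ for every $n\geq 1$;
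\item[(ii)] $\tau$ and each of its derivatives tend to $0$ at infinity;
\item[(iii)] $\mathcal{L}\{\tau;s\}$ converges for $\Re e\: s>0$ and extends to an entire function.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a real-valued $\varphi\in C^{\infty}(\mathbb{R})$ with support in $(-1/2,1/2)$ and $\varphi(0)=1$. For each $n$ let $k=k_{n}=\lfloor t_{n}/3\rfloor\geq1$, so that $3k\leq t_{n}\leq 6k$. Define
\[
f_{n}(t)=\binom{2k}{k}^{-1}\sum_{j=-k}^{k}(-1)^{j}\binom{2k}{k+j}\varphi\bigl(n(t-t_{n})-j\bigr)
\qquad\text{and}\qquad
\tau=\sum_{n=1}^{\infty}\Bigl(-\frac{1}{2}\Bigr)^{n}f_{n}.
\]
The terms of $f_{n}$ have disjoint supports and the central binomial coefficient is the largest one. Hence
\[
f_{n}(t_{n})=1\qquad\text{and}\qquad \sup|f_{n}^{(m)}|\leq n^{m}\sup|\varphi^{(m)}|\quad (m\geq0).
\]
Since $(k+1/2)/n\leq t_{n}/3+1/2\leq t_{n}/2$, the function $f_{n}$ is supported in $[t_{n}/2,3t_{n}/2]$. These intervals are pairwise disjoint and move off to infinity. So $\tau$ is smooth and satisfies (i), and (ii) holds because $2^{-n}n^{m}\to0$.

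For (iii), consider the entire function $\Phi(z)=\int_{-\infty}^{\infty}\varphi(u)e^{-zu}\,\mathrm{d}u$. A change of variables shows that the Laplace transform of $\varphi(n(t-t_{n})-j)$ is $n^{-1}\Phi(s/n)e^{-st_{n}}e^{-js/n}$. By the binomial theorem,
\[
\sum_{j=-k}^{k}(-1)^{j}\binom{2k}{k+j}z^{j}=(-z)^{-k}(1-z)^{2k}=(2-z-z^{-1})^{k}.
\]
Taking $z=e^{-s/n}$, we obtain
\begin{equation}\label{eqBlock}
\mathcal{L}\{f_{n};s\}=\frac{1}{n}\binom{2k}{k}^{-1}\Phi(s/n)\,e^{-st_{n}}\bigl(2-2\cosh(s/n)\bigr)^{k},\qquad s\in\mathbb{C}.
\end{equation}
Fix $R>0$. On the disk $|s|\leq R$ we have $|e^{-st_{n}}|\leq e^{6Rk}$. Moreover, $2-2\cosh(s/n)\to0$ uniformly on this disk, so its modulus is at most $e^{-6R}$ once $n$ is large enough. For such $n$, formula \eqref{eqBlock} gives
\[
|\mathcal{L}\{f_{n};s\}|\leq\max_{|z|\leq R}|\Phi(z)|,\qquad |s|\leq R.
\]
The series $\sum_{n}(-1/2)^{n}\mathcal{L}\{f_{n};s\}$ therefore converges uniformly on every disk, and its sum is entire. As $\sum_{n}2^{-n}|f_{n}|\leq\sup|\varphi|$, dominated convergence shows that this sum equals $\mathcal{L}\{\tau;s\}$ for $\Re e\: s>0$.
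\end{proof}

\section{Absence of remainders in the Wiener-Ikehara theorem}\label{sectWI}

We can now prove the main theorem. Its part (b), with the conclusion $\rho(x)=\Omega(1)$, that is, $\rho(x)\not\to0$, is the theorem of Debruyne and Vindas \cite{DV}. The passage from $\tau$ to $S$ below is the usual one (cf. \cite[Cor. 1.3]{CNV}).

\begin{theorem}\label{thMain}
Let $a>0$ and let $\rho$ be a positive function on $[1,\infty)$.
\begin{enumerate}
\item[(a)] If $\liminf_{x\to\infty}\rho(x)=0$, there is a smooth non-decreasing function $S$ on $[1,\infty)$ such that \eqref{eqMellin} converges for $\Re e\: s>1$, the function $G(s)-a/(s-1)$ has an entire extension, and
\begin{equation}\label{eqOsc}
\limsup_{x\to\infty}\frac{S(x)-ax}{x\rho(x)}=\infty,\qquad \liminf_{x\to\infty}\frac{S(x)-ax}{x\rho(x)}=-\infty.
\end{equation}
\item[(b)] Let $0<\alpha<1$. Assume that
\[
S(x)=ax+O(x\rho(x))
\]
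holds for each non-decreasing $S$ on $[1,\infty)$ for which \eqref{eqMellin} converges on $\Re e\: s>1$ and $G(s)-a/(s-1)$ continues analytically to $\Re e\: s>\alpha$. Then $\liminf_{x\to\infty}\rho(x)>0$, and in particular $\rho(x)=\Omega(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows at once from (a). To prove (a), choose successively $t_{1}\geq3$ and $t_{n+1}>3t_{n}$ such that $\rho(e^{t_{n}})\leq4^{-n}$ for all $n$, and let $\tau$ be given by Lemma \ref{lemMain}. By (ii), there is $c>0$ with $c|\tau+\tau'|\leq a$ on $[0,\infty)$. Put
\[
S(x)=ax+cx\,\tau(\log x).
\]
Then $S'(x)=a+c(\tau+\tau')(\log x)\geq0$. The substitution $x=e^{t}$ gives
\[
G(s)-\frac{a}{s-1}=c\,\mathcal{L}\{\tau;s-1\},\qquad \Re e\: s>1,
\]
and the right-hand side has an entire extension by (iii). Finally, at $x_{n}=e^{t_{n}}$ we get from (i)
\[
(-1)^{n}\,\frac{S(x_{n})-ax_{n}}{x_{n}\rho(x_{n})}=\frac{c\,2^{-n}}{\rho(x_{n})}\geq c\,2^{n},
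\]
which proves \eqref{eqOsc}.
\end{proof}

The conclusion of (b) cannot be strengthened. Indeed, if $\liminf_{x\to\infty}\rho(x)>0$, the remainder $O(x\rho(x))$ is a consequence of Theorem \ref{thWI}.

\section{The Ingham-Karamata theorem}\label{sectIK}

The Ingham-Karamata theorem replaces monotonicity by slow decrease. Recall that a real-valued $\tau$ is \emph{slowly decreasing} if, given $\varepsilon>0$, one can find $\delta>0$ and $T$ such that $\tau(t+h)-\tau(t)>-\varepsilon$ whenever $t\geq T$ and $0\leq h\leq\delta$. Every Lipschitz function has this property. The theorem reads as follows (see \cite[Chap. III]{korevaar}).

\begin{theorem}\label{thIK}
If $\tau\in L^{1}_{loc}[0,\infty)$ is slowly decreasing and $\mathcal{L}\{\tau;s\}$ converges for $\Re e\: s>0$ and extends continuously to $\Re e\: s\geq0$, then $\tau(t)=o(1)$.
\end{theorem}

Here too, continuation to a larger half-plane yields no rate \cite{DV}. The same is true for an entire continuation, even if $\tau'$ is bounded \cite{BDV} or tends to $0$ \cite{CNV}. Our last theorem contains these three statements.

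\begin{theorem}\label{thIKabs}
Let $\eta$ be a positive function on $[0,\infty)$ with $\liminf_{t\to\infty}\eta(t)=0$. There is a real-valued $\tau\in C^{\infty}[0,\infty)$, tending to $0$ together with all its derivatives, whose Laplace transform has an entire extension and for which
\[
\limsup_{t\to\infty}\frac{\tau(t)}{\eta(t)}=\infty,\qquad \liminf_{t\to\infty}\frac{\tau(t)}{\eta(t)}=-\infty.
\]
In particular, $\tau$ is slowly decreasing and is not $O(\eta(t))$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lemMain} to a sequence with $t_{1}\geq3$, $t_{n+1}>3t_{n}$ and $\eta(t_{n})\leq4^{-n}$. Then $(-1)^{n}\tau(t_{n})/\eta(t_{n})\geq2^{n}$ by (i), and the other assertions follow from (ii) and (iii).
\end{proof}

\end{document}
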